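# A maximum-principle proof of the weighted CLR bound for the Aharonov–Bohm operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frank, Laptev and Read proved a weighted Cwikel–Lieb–Rozenblum (CLR) bound for the two-dimensional Schrödinger operator with an Aharonov–Bohm field, with the optimal dependence on the flux. We give a short, self-contained proof of their theorem, with the same explicit constant. The eigenvalues are counted by estimating one scalar function on a strip, using only Plancherel's theorem, Bessel's inequality and the maximum principle.

## 1. The theorem and its proofs

Let $\mathbf A(x)=|x|^{-2}(x_2,-x_1)$, $D_\Phi=-i\nabla+\Phi\mathbf A$ and $\mathcal D=C_c^\infty(\mathbb R^2\setminus\{0\})$. For real $V\in L^1_{\rm loc}(\mathbb R^2)$ and $u\in\mathcal D$, put

$$
q[u]=\int_{\mathbb R^2}|D_\Phi u|^2\,dx,\qquad Q[u]=q[u]-\int_{\mathbb R^2}V|u|^2\,dx .
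$$

The operator $D_\Phi^2-V$ in $L^2(\mathbb R^2)$ is defined by the closure of $Q$. We write $N(D_\Phi^2-V)$ for the dimension of its spectral subspace for $(-\infty,0)$. When finite, this is the number of negative eigenvalues, counted with multiplicity.

**Theorem** (Frank–Laptev–Read [5, Theorem 1 and the explicit bound following it]). *Let $\Phi\in\mathbb R\setminus\mathbb Z$ and $\alpha>0$. Put*

$$
\delta=\operatorname{dist}(\Phi,\mathbb Z),\qquad 
c_\alpha=\frac{\Gamma((1+\alpha)/2)}{4\pi^{3/2}\,\Gamma(1+\alpha/2)},\qquad 
K=c_\alpha\sum_{n\in\mathbb Z}|n-\Phi|^{-1-\alpha}.
$$

*For every real $V\in L^1_{\rm loc}(\mathbb R^2)$ for which the integral below is finite, $Q$ is bounded below and closable, and*

$$
N(D_\Phi^2-V)\le K\int_{\mathbb R^2}V_+^{1+\alpha/2}\,|x|^\alpha\,dx. \tag{1}
$$

*The smallest constant $C_{\Phi,\alpha}$ that can replace $K$ in (1) satisfies $C_{\Phi,\alpha}\sim_\alpha\delta^{-1-\alpha}$.*

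We prove the last assertion in the explicit form

$$
\frac{\delta^{-1-\alpha}}{2^{4+\alpha}\pi}\le C_{\Phi,\alpha}\le K\le 2c_\alpha\,\zeta(1+\alpha)\,\delta^{-1-\alpha}. \tag{2}
$$

### Previous work

Balinsky, Evans and Lewis [2] had earlier bounded $N(D_\Phi^2-V)$ in terms of $\int_0^\infty\sup_{|x|=r}V_+(x)\,r\,dr$. Laptev, Read and Schimmer [7] bounded it in terms of $\int V_+\,dx$ for radially non-increasing potentials.

The only proof I know that was written for the theorem above is the one in [5]. It passes to logarithmic coordinates and rests on three imported results:

1. A magnetic Hardy–Sobolev inequality, obtained from the diamagnetic and Caffarelli–Kohn–Nirenberg inequalities. It is used to define the operator and its Birman–Schwinger operator.
2. The Birman–Schwinger principle at energy zero.
3. The Lieb–Thirring trace inequality [8]: $\operatorname{Tr}(B^{1/2}AB^{1/2})^p\le\operatorname{Tr}B^{p/2}A^pB^{p/2}$ for $A,B\ge0$ and $p\ge1$.

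The third result carries the main difficulty. Its standard proofs use antisymmetric tensor powers and majorization [1], or complex interpolation of Schatten norms [12]. One could substitute the Kato–Seiler–Simon inequality [10, Theorem 4.1], whose usual proof again interpolates Schatten classes.

One can also apply general CLR theorems in logarithmic coordinates. The most elementary one I know is Frank's [4], based on work of Rumin [9]. Its proof splits functions into high and low frequencies at every energy, integrates over the energy to get a Sobolev inequality for orthonormal systems, and then dualizes. Its density-of-states hypothesis holds here with constant $K$, and this gives (1) with the extra factor $\big((2+\alpha)(4+\alpha)/\alpha^2\big)^{\alpha/2}$. Bez, Rogers and Toyoshima [3] recently proved related estimates without Schatten classes, combining Bessel's inequality with Littlewood–Paley decompositions and interpolation theorems.

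### What is new

The theorem and the constant $K$ are due to [5]. The contribution here is the proof. To an $m$-dimensional subspace on which $Q$ is negative, we attach a bounded subharmonic function $F$ on a strip, with three properties:

- At one interior point, $F>m$.
- On the left edge, $F\le m$.
- On the right edge, $F$ is at most the right side of (1).

Each property takes one line, and the maximum principle then gives (1). None of the results 1–3 is needed, either as a citation or as an intermediate step. The proof uses no compact operators, traces, interpolation theorems or frequency decompositions. The case $m=1$ also shows that the operator is well defined.

Two ingredients are borrowed. The use of a basis that is orthonormal for the kinetic energy comes from [4]. The use of complex powers is Stein's device [11], familiar from the proof of the Kato–Seiler–Simon inequality. The simplification is that counting does not require interpolating between different norms. A single $L^2$ norm serves on the whole strip, because the trivial bound $m$ on the left edge is already enough.

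## 2. Proof of the theorem

Throughout, $p=1+\alpha/2>1$.

### 2.1. Logarithmic coordinates

As in [5], write $x=e^t(\cos\theta,\sin\theta)$ with $y=(t,\theta)\in Y=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$. Then $dx=|x|^2dy$, the space $\mathcal D$ becomes $C_c^\infty(Y)$, and

$$
q[u]=\int_Y\Big(|\partial_tu|^2+|(-i\partial_\theta-\Phi)u|^2\Big)\,dy .
$$

For $k=(\xi,n)\in\mathbb R\times\mathbb Z$, write $\int dk=\sum_n\int d\xi$ and

$$
e_k(y)=\frac1{2\pi}e^{i(\xi t+n\theta)},\qquad \omega(k)=\sqrt{\xi^2+(n-\Phi)^2}\ \ge\ \delta .
$$

The Fourier transform $\hat u(k)=\int_Yu\,\overline{e_k}\,dy$ is unitary, and $q[u]=\int|\omega\hat u|^2\,dk$. The substitution $\xi=|n-\Phi|s$ gives

$$
\frac1{4\pi^2}\int\omega^{-2p}\,dk=\frac1{4\pi^2}\int_{\mathbb R}\frac{ds}{(1+s^2)^p}\ \sum_{n\in\mathbb Z}|n-\Phi|^{1-2p}=K, \tag{3}
$$

because the $s$-integral equals $\sqrt\pi\,\Gamma(p-\tfrac12)/\Gamma(p)$.

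### 2.2. The count

**Lemma.** *Let $0\le W\in L^p(Y)$. Let $L\subset\mathcal D$ be a subspace of finite dimension $m\ge1$ such that $q[u]<\int_YW|u|^2\,dy$ for all nonzero $u\in L$. Then*

$$
m<K\int_YW^p\,dy .
$$

*Proof.* Choose a basis $u_1,\dots,u_m$ of $L$ that is orthonormal for $q$. Then the functions $f_j=\omega\hat u_j$ are orthonormal in $L^2(dk)$. Let $\Omega=\{W>0\}\cap\bigcup_j\operatorname{supp}u_j$, a set of finite measure. On the strip $S=\{z\in\mathbb C:0\le\operatorname{Re}z\le p\}$, define

$$
v_j(z,y)=\int\omega(k)^{-z}f_j(k)\,e_k(y)\,dk,\qquad 
F(z)=\sum_{j=1}^m\int_\Omega\big|W(y)^{z/2}\,v_j(z,y)\big|^2\,dy .
$$

The $f_j$ decay rapidly and $|\omega^{-z}|\le\delta^{-p}$ on $S$. So the $v_j$ are entire in $z$ and bounded on $S\times Y$. Also $|W^{z/2}|^2\le1+W^p\in L^1(\Omega)$. By dominated convergence, $F$ is bounded and continuous on $S$. Each integrand is the squared modulus of a holomorphic function of $z$, and so satisfies the sub-mean-value inequality. Integrating that inequality over $\Omega$ shows that $F$ is subharmonic.

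We now estimate $F$ in three places.

**At $z=1$.** Here $v_j(1,\cdot)=u_j$, so the hypothesis gives

$$
F(1)=\sum_j\int_YW|u_j|^2\,dy>\sum_jq[u_j]=m .
$$

**On $\operatorname{Re}z=0$.** Here $|W^{z/2}|=1$ on $\Omega$ and $|\omega^{-z}|=1$, so Plancherel's theorem gives

$$
F(z)\le\sum_j\int_Y|v_j(z,y)|^2\,dy=\sum_j\int|f_j|^2\,dk=m .
$$

**On $\operatorname{Re}z=p$.** For each $y$, Bessel's inequality for the system $(f_j)$, together with (3), gives

$$
\sum_j|v_j(z,y)|^2\le\int\big|\omega(k)^{-z}e_k(y)\big|^2\,dk=K,
\qquad\text{and hence}\qquad F(z)\le K\int_YW^p\,dy .
$$

By the maximum principle, $F(1)\le\sup_{\partial S}F$. (To justify this on the unbounded strip, note that $F(z)+\varepsilon\operatorname{Re}(z^2)$ is subharmonic and tends to $-\infty$ as $|\operatorname{Im}z|\to\infty$. The maximum principle on a tall rectangle gives $F(1)+\varepsilon\le\sup_{\partial S}F+\varepsilon p^2$. Now let $\varepsilon\downarrow0$.) Therefore

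$$
m<F(1)\le\max\Big\{m,\ K\int_YW^p\,dy\Big\},
$$

which forces $m<K\int_YW^p\,dy$. ∎

### 2.3. The bound (1)

Put $W=|x|^2V_+$. Then

$$
\int_YW|u|^2\,dy=\int_{\mathbb R^2}V_+|u|^2\,dx,\qquad 
\int_YW^p\,dy=\int_{\mathbb R^2}V_+^{1+\alpha/2}|x|^\alpha\,dx<\infty. \tag{4}
$$

We first check that the operator is defined. By dominated convergence, $W_M=2|x|^2(V-M)_+$ satisfies $K\int_YW_M^p\,dy\le1$ for large $M>0$. The lemma with $m=1$ then shows that $\int_YW_M|u|^2\,dy\le q[u]$ for every $u\in\mathcal D$. Hence

$$
\int V_+|u|^2\,dx\le\tfrac12\,q[u]+M\int|u|^2\,dx .
$$

The nonnegative form $q[u]+\int V_-|u|^2\,dx$ is closable, since $V_-^{1/2}$ and the components of $D_\Phi$ are symmetric operators on $\mathcal D$. A form perturbation of relative bound less than one preserves closability and lower boundedness [6, Theorem VI.1.33]. So $Q$ has both properties.

Now let $m\geq 1$ be an integer with $m\le N(D_\Phi^2-V)$. The closure of $Q$ is negative definite on some $m$-dimensional subspace. Approximate a basis of that subspace, in the form norm, by elements of $\mathcal D$. Negative definiteness of an $m\times m$ Hermitian matrix is an open condition, so we obtain an $m$-dimensional subspace $L\subset\mathcal D$ on which $Q$ is negative definite. Since $V\le V_+$, the lemma applies to $L$ and gives $m<K\int_YW^p\,dy$. By (4), this proves (1).

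### 2.4. The dependence on the flux

The numbers $|n-\Phi|$, $n\in\mathbb Z$, are $l+\delta$ and $l+1-\delta$ for $l=0,1,2,\dots$. Since $\delta\le\frac12$, both are at least $(l+1)\delta$. Therefore

$$
K\le2c_\alpha\,\zeta(1+\alpha)\,\delta^{-1-\alpha}.
$$

For the lower bound we use the trial function of [5] with a square well. The lowest Dirichlet eigenvalue of $(-1,1)$ is $\pi^2/4<3$, so there is $\varphi\in C_c^\infty(-1,1)$ with $\int|\varphi'|^2<3\int|\varphi|^2$. Choose $n\in\mathbb Z$ with $|n-\Phi|=\delta$, and set

$$
u=\varphi(\delta t)\,e^{in\theta},\qquad V(x)=4\delta^2\,|x|^{-2}\,\mathbf 1_{\{|\ln|x||<1/\delta\}} .
$$

Then

$$
Q[u]=2\pi\delta\int_{-1}^1\big(|\varphi'|^2-3|\varphi|^2\big)\,ds<0 ,
$$

so $N(D_\Phi^2-V)\ge1$. On the other hand,

$$
\int_{\mathbb R^2} V^{1+\alpha/2}|x|^\alpha\,dx=(4\delta^2)^p\cdot\frac{4\pi}{\delta}=2^{4+\alpha}\pi\,\delta^{1+\alpha}.
$$

Hence $C_{\Phi,\alpha}\ge\delta^{-1-\alpha}/(2^{4+\alpha}\pi)$. This proves (2) and completes the proof of the theorem. ∎

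## 3. Two by-products

**Antisymmetric functions.** The same proof gives [5, Theorem 3]. Take $\Phi=0$, let $V(x_1,x_2)=V(x_2,x_1)$, and restrict $Q$ to those $u\in\mathcal D$ with $u(x_1,x_2)=-u(x_2,x_1)$. Such functions have mean zero on every circle centred at the origin, so $\hat u(\xi,0)=0$.

All $k$-integrals may therefore be taken over $n\ne0$, where $\omega\ge1$. Sections 2.1–2.3 then apply with $\delta$ replaced by $1$ and $K$ by $c_\alpha\sum_{n\ne0}|n|^{-1-\alpha}$. For the resulting operator $-\Delta_{\rm as}-V$ they give

$$
N(-\Delta_{\rm as}-V)\le2c_\alpha\,\zeta(1+\alpha)\int_{\mathbb R^2}V_+^{1+\alpha/2}|x|^\alpha\,dx ,
$$

again with the constant of [5].

**The Hardy–Sobolev inequality.** This inequality is an input in [5], and here it is a consequence. After rescaling $W$, the case $m=1$ of the lemma says that

$$
\int_YW|u|^2\,dy\le\Big(K\int_YW^p\,dy\Big)^{1/p}q[u].
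$$

Taking $W=|u|^{4/\alpha}$ and $r=2+4/\alpha$ gives

$$
\Big(\int_{\mathbb R^2}\frac{|u|^r}{|x|^2}\,dx\Big)^{2/r}\le K^{1/p}\int_{\mathbb R^2}|D_\Phi u|^2\,dx,\qquad u\in\mathcal D .
$$

## References

[1] H. Araki, *On an inequality of Lieb and Thirring*, Lett. Math. Phys. 19 (1990), 167–170.

[2] A. A. Balinsky, W. D. Evans and R. T. Lewis, *On the number of negative eigenvalues of Schrödinger operators with an Aharonov–Bohm magnetic field*, Proc. R. Soc. Lond. A 457 (2001), 2481–2489.

[3] N. Bez, K. M. Rogers and S. Toyoshima, *Orthonormal Sobolev estimates with fractal measures*, arXiv:2607.15826 (2026).

[4] R. L. Frank, *Cwikel's theorem and the CLR inequality*, J. Spectr. Theory 4 (2014), 1–21; arXiv:1206.3325.

[5] R. L. Frank, A. Laptev and L. Read, *Weighted CLR type bounds in two dimensions*, arXiv:2303.06104 (2023).

[6] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

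[7] A. Laptev, L. Read and L. Schimmer, *Calogero type bounds in two dimensions*, Arch. Ration. Mech. Anal. 245 (2022).

[8] E. H. Lieb and W. E. Thirring, *Inequalities for the moments of the eigenvalues of the Schrödinger Hamiltonian and their relation to Sobolev inequalities*, in Studies in Mathematical Physics, Princeton University Press, 1976, 269–303.

[9] M. Rumin, *Spectral density and Sobolev inequalities for pure and mixed states*, Geom. Funct. Anal. 20 (2010), 817–844.

[10] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., American Mathematical Society, 2005.

[11] E. M. Stein, *Interpolation of linear operators*, Trans. Amer. Math. Soc. 83 (1956), 482–492.

[12] D. Sutter, M. Berta and M. Tomamichel, *Multivariate trace inequalities*, Comm. Math. Phys. 352 (2017), 37–58; arXiv:1604.03023.
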